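# A short construction of Floer complexes and A∞-algebras from K-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya, Oh, Ohta and Ono proved that a linear K-system determines a Floer complex, and that a tree-like K-system determines a filtered A∞-algebra. We give one short proof of both theorems, including all their invariance statements, starting from the definition of a Kuranishi structure. All perturbations and all integrals take place in single charts.

## 1. Introduction

A K-system is a family of spaces with Kuranishi structure (K-spaces) whose boundaries are fibre products of other members of the family. Linear K-systems axiomatize Morse–Bott Floer theory. Tree-like K-systems axiomatize holomorphic discs with boundary on a closed oriented manifold $L$. We prove the two main theorems of Part 2 of [FOOO], whose sections are numbered from §15.

**Theorem A** ([FOOO, Theorem 16.9]). *A linear K-system determines a differential $d$ of degree one on the completion $CF$ of $\bigoplus_\alpha\Omega(R_\alpha;o_{R_\alpha})$. It commutes with the periodicity isomorphisms. Its difference from the de Rham differential $d_0$ raises the energy filtration by some $e_0>0$.*

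*The differentials obtained from two choices are intertwined by a periodic isomorphism $\psi$ of degree zero, and $\psi-\mathrm{id}$ raises the filtration by $e_0$. The map $\psi$ is well defined up to a homotopy that raises the filtration by $e_0$.*

**Theorem B** ([FOOO, Theorem 21.35, parts (1)–(8)]). *Consider tree-like K-systems, partial ones, or inductive systems of partial ones.*

1. *Each determines a gapped filtered A∞-structure on $\Omega(L)$, partial in the second case, which is well defined up to gapped pseudo-isotopy. Its operations are continuous, and its energy-zero part is the de Rham algebra.*
2. *A pseudo-isotopy of systems gives a gapped pseudo-isotopy between the associated structures, and hence a homotopy equivalence.*
3. *Two pseudo-isotopies joined by a pseudo-isotopy of pseudo-isotopies give homotopic equivalences.*

As in [FOOO], "determines" refers to a construction. Proposition 6 shows that ours gives the usual integrals over the moduli spaces when these are transverse. It also gives the usual perturbed integrals when compatible linear continuous-family (CF) perturbations are supplied.

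### Previous work

To my knowledge, the only complete proof in this generality is that of [FOOO] and its book version. Recent work such as [AFOOO] still uses this framework. The proof has four layers:

- good coordinate systems, thickenings and global CF-perturbations (Part 1);
- outer collars and extension from the corners (§17);
- corner smoothing, composition of morphisms and identity morphisms (§18);
- energy cut-offs and homotopy limits (§§19, 22).

Other methods apply under other hypotheses. Pardon [Pa] and Abouzaid [Ab] replace perturbations by homotopy colimits and lifting arguments. Their Floer complexes use numerical counts, without fibre products over manifolds of positive dimension. Hirschi and Hugtenburg [HH] obtain de Rham operations at all energies at once from cubical cobordisms and compatible Thom forms. Like Bai and Xu [BX], they use global charts built from the geometry of holomorphic curves, which are not part of the data of a K-system.

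### What is new

We deduce both theorems from the following statement.

**Theorem C.** *A K-system has an associated diagram of complete dg Lie algebras*
$$\mathfrak a\ \xleftarrow{\ \pi\ }\ \mathfrak v\ \xrightarrow{\ I\ }\ \mathfrak g_\varepsilon\ \longleftarrow\ \mathfrak g \tag{1}$$
*whose outer arrows are filtered quasi-isomorphisms. The moduli spaces form a tautological Maurer–Cartan element of $\mathfrak a$. The Maurer–Cartan equation in $\mathfrak g$ is $d^2=0$, respectively the A∞-relations.*

Two ideas replace the four layers above.

First, we never perturb a whole moduli space. The generators of $\mathfrak v$ are *all* local perturbations and all simplices of them. This collection is automatically closed under faces and fibre products. That $\pi$ is a quasi-isomorphism can be checked at one point, where perturbations interpolate linearly and there is a smallest chart.

Second, we never fix the size $\varepsilon$ of the perturbations. The integration map $I$ takes values in germs of differential forms in $\varepsilon$ at $0^+$. Each moduli space may then have its own threshold for $\varepsilon$, and the Poincaré lemma removes $\varepsilon$ at the end.

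From [FOOO] we use only definitions. The other inputs are calculus on manifolds, the Eilenberg–Zilber theorem [We, §8.5], and basic facts on soft sheaves [KS, §§2.5, 3.2].

Several ingredients have antecedents. Averaging over families of perturbations is from [FOOO]. Lifting through a resolution built from local data follows [Pa] and [Ab]. Treating unperturbed K-spaces as chains goes back to Joyce [Jo], and hypercovers appear in Kuranishi theory in [Tu]. Lemma 1 is due to Goldman–Millson and Deligne [GM], in the form given by Yekutieli [Ye]. Removing $\varepsilon$ by a gauge transformation resembles renormalization [Co].

We do not treat the rational variant in [FOOO, §20] or the further functoriality statements 16.31(2)–(4) and 16.39. Nor do we compare our output with that of arbitrary nonlinear CF-perturbations. None of these is part of Theorems A and B.

## 2. The hypotheses

### Charts

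A *chart* of a compact metrizable space $X$ consists of:

- an effective orbifold with corners $V/\Gamma$, with $\Gamma$ finite;
- an equivariant vector bundle $\mathcal E\to V$ with an equivariant section $s$;
- an identification of $s^{-1}(0)/\Gamma$ with an open subset of $X$, the *footprint*.

Only the germ of $V$ along $s^{-1}(0)$ matters. We write $\tilde x\in V$ for a lift of a point $x$ of the footprint, and $\Gamma_x$ for its stabilizer.

An *embedding* $C'\to C$ of charts identifies stabilizers. Near $\tilde x$ it lifts, uniquely up to $\Gamma$, to equivariant embeddings $V'\to V$ and $\mathcal E'\to\mathcal E|_{V'}$ that respect the sections and footprints. Locally $V\cong V'\times\mathbb R^r$; this is the only consequence of admissibility that we use. The *tangent condition* says that $ds$ induces an isomorphism $TV/TV'\to\mathcal E/\mathcal E'$ at the zeros.

A Kuranishi structure gives a chart $U_x$ at each $x\in X$. For $y$ near $x$ it gives a germ at $y$ of an embedding $\varphi_{xy}:U_y\to U_x$, and these germs satisfy the cocycle condition.

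A *model* of $X$ is a chart $C$ with germs of embeddings $\theta_x:U_x\to C$ at all points of its footprint, such that $\theta_y=\theta_x\varphi_{xy}$ for $y$ near $x$. Every $U_x$ is a model. We require models to carry the evaluation maps introduced below. Embeddings of models must commute with these maps and with the $\theta_x$.

### Fibre integration

A *submersion* $f:V\to R$ is a map that near each point $v$ is a projection $R\times\mathbb R^p\times[0,\infty)^q\to R$, with $v$ at the origin of the last two factors. Put $K_v=\mathbb R^p\subset T_vV$. We write $\partial V$ for the normalized boundary along the fibres.

Let $\mathfrak o_f$ be the orientation line of the fibre $Y$, placed in degree $-\dim Y$. On a chart we use the virtual fibre, so we tensor with the inverse orientation line of $\mathcal E$. The tangent condition identifies these lines under embeddings.

We use the Koszul sign rule, put the outward normal first, and pair $\partial_1\wedge\dots\wedge\partial_r$ with $dx^r\wedge\dots\wedge dx^1$. Then fibre integration $f_*$ of $\mathfrak o_f$-valued forms has degree zero, and restriction $\partial$ to the boundary has degree one. Fubini's theorem, base change and the projection formula hold without further signs. Stokes' formula reads
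$$d f_*=f_*d+(f|_{\partial V})_*\partial .$$

### Systems

We treat both kinds of system together. There is a set of *colours* $c$, each with a closed manifold $R_c$ and a graded real line bundle $\ell_c$ with structure group $O(1)$. Put $\Omega_c=\Omega(R_c;\ell_c)$. There is a set of *labels* $g$, each with an output colour $c_0$ and input colours $c_1,\dots,c_k$. Labels have compositions $g_1\circ_i g_2$ and a weight $w$.

Let $e_0>0$ be a lower bound for the positive energies of nonempty moduli spaces.

- **Linear case.** Colours are periodicity orbits of critical manifolds, and $\ell_\alpha$ is $o_{R_\alpha}$ in degree $\mu(\alpha)$. Labels are orbits of pairs $(\alpha_-,\alpha_+)$ joined by a chain of nonempty moduli spaces. Here $k=1$ and $w=(E(\alpha_+)-E(\alpha_-))/e_0$.
- **Tree-like case.** There is one colour, with $R=L$ and $\ell=\mathbb R$ in degree $-1$. Labels are pairs $(k,\beta)$, where $\beta$ is a sum of classes of nonempty moduli spaces, and $k\ge2$ if $\beta=0$. Here $w=2E(\beta)/e_0+k-1$. Every object with label $(k,\beta)$ receives the additional even degree $\mu(\beta)$.

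The weight is additive and at least $1$. By Gromov compactness, only finitely many labels lie below any given weight. Conditions 16.1 and 21.7 of [FOOO] supply the following.

**(S1)** Each label has a compact K-space $X_g$ with smooth maps $\mathrm{ev}_j:X_g\to R_{c_j}$, and $\mathrm{ev}_0$ is a submersion on each chart. In the tree-like case $X_{(k,0)}$ is the manifold $L\times D^{k-2}$.

For a planar rooted tree $T$ with composable labels at its vertices, let $|T|$ be the composite label and $X_T$ the fibre product along $T$. The charts $U_x$ of $X_T$ are the fibre products of the given charts. Each label equals $|T|$ for only finitely many $T$.

**(S2)** A contraction $T'\to T$ of $q$ interior edges identifies $X_{T'}$ with an open and closed part of the normalized codimension-$q$ corner of $X_T$. These identifications are transitive and respect grafting and evaluation. Moreover $\partial X_T=\coprod X_{T'}$, the union being over the pairs $(T',e)$ with $T'/e=T$.

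**(S3)** On $X_T$ put
$$\mathcal L_T=\mathrm{ev}_0^*\ell_{c_0}\otimes\mathfrak o_{\mathrm{ev}_0}\otimes \mathrm{ev}_k^*\ell_{c_k}^*\otimes\dots\otimes\mathrm{ev}_1^*\ell_{c_1}^* .$$
By the dimension formulas, the degree of $\mathcal L_T$ is the number of vertices of $T$. The orientations give flat sections $a_g$ of $\mathcal L_g$ satisfying
$$\partial a_g+\sum_{g=g_1\circ_i g_2}a_{g_1}\circ_i a_{g_2}=0. \tag{2}$$

To check (2), take local unit sections $l_j$ of $\ell_{c_j}$. They determine an orientation $[Y]$ of the fibre of $\mathrm{ev}_0$, and we set
$$a_g=(-1)^{\deg l_0}\,l_0\,[Y]\,l_k^*\cdots l_1^*.$$
Let $k_j$ be the number of inputs of $g_j$. The boundary axiom says that $Y_1\times Y_2$ occurs in $\partial Y$ with sign $(-1)^{\dim Y_1+(k_2-1)(k_1-i)}$. (For tree-like systems we read this axiom as in [On, Proposition 4.1]. The formula printed in [FOOO] agrees for $i=1$, and for $i>1$ involves a convention for reordering marked points.)

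Both $\partial a_g$ and $-a_{g_1}\circ_i a_{g_2}$ are then the same multiple of $l_0[Y_1][Y_2]l_k^*\cdots l_1^*$. The multiple is $-(-1)^{\mu(\alpha_+)+\mu(\alpha)}$ for breaking at $\alpha$ in the linear case, and $(-1)^{k_2(k_1-i)+i}$ in the tree-like case. Orientations enter the proof only through (2).

### Two variants

For a system *parametrized* by a cube $P$, replace each $R_c$ by $P\times R_c$. All evaluation maps have the same $P$-component, and boundaries, corners and orientations are taken along the fibres. A pseudo-isotopy is the case $P=[0,1]$.

In a *partial* system, spaces are given only for a set of labels that is closed under taking factors. The cut-off $E(\beta)+ke_0\le E_0$ of [FOOO] defines such a set. Indeed $k_1,k_2\le k$ unless $k_2=0$, in which case $k_1=k+1$ and $E(\beta_2)\ge e_0$.

Sections 3–5 apply to both variants, with $\mathfrak g$ replaced by $\mathfrak g_P$ in the parametrized case.

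## 3. The algebra

Suppose we have complexes $\mathfrak h(g)$ with compositions $\circ_i$ satisfying the dg operad identities. Then $\mathfrak h=\prod_g\mathfrak h(g)$ is a dg Lie algebra under the commutator of $\sum_i\circ_i$. It is complete for the filtration $\mathfrak h=F^1\supset F^2\supset\cdots$ by weight. All four algebras in (1) have this form. We denote their differentials by $D$.

**Operators.** Let $\mathfrak g(g)$ be the complex of continuous multilinear maps $\Omega_{c_1}\times\dots\times\Omega_{c_k}\to\Omega_{c_0}$. For the energy-zero labels $(k,0)$ keep only the part of degree $\ge1$, so that $\mathfrak g^0$ has positive energy. The Maurer–Cartan (MC) equation $Dm+\frac12[m,m]=0$ says that $d_0+m$ is a differential, respectively an A∞-structure.

For a manifold $Q$, let $\mathfrak g_Q$ consist of smooth forms on $Q$ with values in $\mathfrak g$. These are continuous multilinear maps into $\Omega(Q\times R_{c_0};\ell_{c_0})$, composed pointwise in $Q$. An MC element $m^t+dt\,c^t$ of $\mathfrak g_{[0,1]}$ is a family of MC elements with $\dot m^t=Dc^t+[m^t,c^t]$. This is the pseudo-isotopy equation. Put
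$$\mathfrak g_\varepsilon=\prod_g\ \varinjlim_{\varepsilon_0\to0}\ \mathfrak g_{(0,\varepsilon_0)}(g).$$
By the Poincaré lemma, the inclusions of constants $\mathfrak g\to\mathfrak g_\varepsilon$ and $\mathfrak g\to\mathfrak g_P$ are quasi-isomorphisms for each label.

**Forms on K-spaces.** A form on $X_T$ is a family of germs $\eta_x$ of invariant $\mathcal L_T$-valued forms on $U_x$, with $\eta_y=\varphi_{xy}^*\eta_x$ for $y$ near $x$. These families form a sheaf. By the cocycle condition, its stalk at $x$ is the space of germs on $U_x$. Write $\Omega(X_T)$ for its global sections, and put
$$\mathfrak a(g)=\bigoplus_{|T|=g}\Omega(X_T),\qquad D=d+\partial,$$
with $\circ_i$ the wedge product on fibre products.

By (S2), $\partial$ is a derivation. Also $\partial^2=0$, because the two routes to a codimension-two corner agree and induce opposite orientations. By (2), $a=(a_g)$ is an MC element. Note that $\mathfrak a^0=0$.

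**Gauge equivalence.** The group $\exp\mathfrak h^0$ acts on MC elements by
$$D+e^x\cdot m=e^{\operatorname{ad}x}(D+m).$$
Put $D_m=D+[m,\cdot\,]$. The stabilizer of $m$ is $\exp\ker(D_m|\mathfrak h^0)$. By the Campbell–Hausdorff formula, $\exp(D_m\mathfrak h^{-1})$ is a normal subgroup of it, and the quotient is in bijection with $H^0(\mathfrak h,D_m)$.

Let $\operatorname{Del}(\mathfrak h)$ be the groupoid whose objects are MC elements, and whose morphisms $m\to m'$ are gauge transformations modulo this subgroup.

**Lemma 1.** *If $f:\mathfrak h\to\mathfrak k$ is a quasi-isomorphism on each $F^r/F^{r+1}$, then $\operatorname{Del}(f)$ is an equivalence.*

*Proof.* Below, $\equiv$ denotes congruence modulo $F^{r+1}$. Both inductions start at $r=1$ and converge by completeness.

*Essential surjectivity.* Let $n$ be an MC element of $\mathfrak k$, and start with $m=0$. Suppose $o=Dm+\frac12[m,m]$ and $f(m)-n$ lie in $F^r$. Then $Do\equiv0$ and $f(o)\equiv D(f(m)-n)$. Since the cone of $f$ is acyclic on $F^r/F^{r+1}$, there are $x,y\in F^r$ with
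$$o\equiv Dx,\qquad f(m)-n\equiv f(x)-Dy.$$
Replace $m$ by $m-x$ and $n$ by $e^y\cdot n$. This raises $r$.

*Objects with isomorphic images are isomorphic.* Suppose $f(m')=e^y\cdot f(m)$ with $m-m',y\in F^r$. Then $D(m-m')\equiv0$ and $f(m-m')\equiv Dy$. Hence there are $x,z\in F^r$ with
$$m-m'\equiv Dx,\qquad y\equiv f(x)+Dz.$$
Replace $m$ by $e^x\cdot m$ and $e^y$ by $e^ye^{-D_{f(m)}z}e^{-f(x)}$. This raises $r$.

*Automorphisms.* The cone of $f:(\mathfrak h,D_m)\to(\mathfrak k,D_{f(m)})$ is complete with acyclic graded pieces, so it is acyclic. Thus $f$ is bijective on $H^0$, and hence on automorphism groups. ∎

## 4. The resolution

### Models of type $T$

For each label $g$ fix an *atlas*: a family of models of $X_g$ of bounded dimension, containing a representative of every $U_x$. Atlases exist because $\dim U_x$ is upper semicontinuous on a compact space. In energy zero we use only models with $\mathcal E=0$.

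A *model of type $T$* is specified by cutting some interior edges of $T$ and choosing, for each resulting subtree $S$, a member of the atlas of $X_{|S|}$. Its underlying model of $X_T$ is obtained in two steps. Take the normalized corner of each chosen member along the zeros lying over $X_S$, and then form the fibre product.

These specifications can be grafted. They can also be restricted along a contraction $T'\to T$, by leaving the new edges uncut. Both operations are strictly associative and compatible with each other. By (S2), they correspond to fibre products and faces of the underlying models. Cutting all edges yields representatives of all the charts $U_x$ of $X_T$.

### Random sections

A *random vector* in a real vector space is a probability measure given by a smooth, compactly supported density on a finite-dimensional subspace $W$. We allow $W=0$. Linear images and independent sums of random vectors are again random vectors.

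A *random section over $\Delta^n$* of a model is a $\Gamma$-invariant random vector $\rho$ in the space of germs, along $\Delta^n\times s^{-1}(0)$, of sections of $\mathcal E$ over $\Delta^n\times V$. We need two conditions at a point $x$.

- The random section $\rho$ is *regular at $x$* if, with $K$ defined by $\mathrm{ev}_0$,
$$ds(K_{\tilde x})+\{\nu(t,\tilde x):\nu\in W\}=\mathcal E_{\tilde x}\quad\text{for all }t\in\Delta^n. \tag{3}$$
- Given an embedding $C'\to C$, random sections $\rho'$ and $\rho$ *agree at $x$* if they induce the same measure on germs, along $\Delta^n\times\{\tilde x\}$, of sections of $\mathcal E|_{V'}$.

By invariance, neither condition depends on the lifts. Both are open in $x$. For agreement, this holds because a finite-dimensional space of sections, restricted to a small enough neighbourhood, injects into the germs.

### Simplices

An *$n$-simplex $\sigma$ of type $T$* consists of:

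- a *flag*: models $C_0,\dots,C_n$ of type $T$ and, for $i<j$, embeddings $\phi_{ij}:C_j\to C_i$, each defined over some open subset of $X_T$;
- random sections $\rho_j$ over $\Delta^n$ of each $C_j$.

Call $\sigma$ *valid at $x$* if:

1. all $C_j$ and $\phi_{ij}$ are defined at $x$, and $\phi_{ij}\phi_{jl}=\phi_{il}$ as germs at $x$;
2. the $\rho_j$ are regular at $x$ and agree with one another at $x$.

The points where $\sigma$ is valid form an open set $O_\sigma$, possibly empty. Let $\Omega_{\mathrm{cpt}}(\sigma)$ be the space of compactly supported sections, over $O_\sigma$, of the sheaf of germs of invariant $\mathcal L_T$-valued forms on $C_0$. Put
$$\mathfrak v_n(T)=\bigoplus_{\sigma}\Omega_{\mathrm{cpt}}(\sigma),$$
and write its generators as $[\sigma;\eta]$.

A monotone map $f:[q]\to[n]$ acts on $\sigma$ by reindexing the flag, with $\phi_{ii}=\mathrm{id}$, and pulling the random sections back along the affine map $\Delta^q\to\Delta^n$. We have $O_\sigma\subset O_{f^*\sigma}$. On forms, $f$ acts by $\phi_{0f(0)}^*$ followed by extension by zero. Thus $\mathfrak v_\bullet(T)$ is a simplicial cochain complex. Let $\delta$ be the alternating sum of its face maps.

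Restricting a simplex to a face $X_{T'}$ preserves validity, since $K_{\tilde x}$ does not change.

Two $n$-simplices also have a fibre product, whose random sections are the laws of $\nu\oplus\nu'$ with $\nu,\nu'$ independent. This too preserves validity. Only (3) needs comment. The space $K$ of the fibre product contains $0\oplus K'$ and projects onto the space $K$ of the outer factor. So the linear map in (3) is block triangular with surjective diagonal blocks.

We therefore have operations $d$, $\partial$ and $\circ_i$ in each simplicial degree. They commute with the simplicial maps and satisfy the same identities as in $\mathfrak a$. Define
$$\mathfrak v(g)=\bigoplus_{|T|=g}\bigoplus_{n\ge0}\mathfrak v_n(T),\qquad \deg[\sigma;\eta]=\deg\eta-n,\qquad D=\delta+(-1)^n(d+\partial).$$
Compose elements using the Eilenberg–Zilber shuffle map. This is an associative and graded commutative chain map, so $\mathfrak v$ is a dg Lie algebra.

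Put $\pi[\sigma;\eta]=(\theta_x^*\eta)_x$ for $n=0$, and $\pi=0$ for $n>0$. This defines a dg Lie map $\pi:\mathfrak v\to\mathfrak a$.

**Lemma 2.** *For each $T$, the sequence*
$$\cdots\xrightarrow{\delta}\mathfrak v_1(T)\xrightarrow{\delta}\mathfrak v_0(T)\xrightarrow{\pi}\Omega(X_T)\to0$$
*is exact. Consequently $\pi:\mathfrak v(g)\to\mathfrak a(g)$ is a quasi-isomorphism.*

*Proof.* Put $X=X_T$. Let $\mathcal V_n$ be the direct sum, over all $n$-simplices $\sigma$, of the sheaves of forms on $C_0$, extended by zero from $O_\sigma$. These sheaves are soft. Since $X$ is compact, the global sections of $\mathcal V_n$ are $\mathfrak v_n(T)$. We first prove exactness on the stalk at a point $x$.

*Step 1: every flag satisfying condition 1 at $x$ carries random sections over $\Delta^0$ satisfying condition 2.*

Lift the flag to $V_n\subset\dots\subset V_0$ near $\tilde x$. Choose finitely many local sections spanning $\mathcal E_n$ at $\tilde x$, and extend them successively to local sections of $\mathcal E_{n-1},\dots,\mathcal E_0$. Let $\nu$ be their linear combination with random coefficients, distributed by a smooth compactly supported density.

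Restrict $\nu$ to $V_j$, and multiply it by a bump function that equals $1$ near $\tilde x$ and vanishes near the rest of its orbit. Let $\rho_j^*$ be the law of $\sum_{\gamma\in\Gamma_j}\gamma\nu_\gamma$, where the $\nu_\gamma$ are independent copies of the result.

This law is invariant. Near $\tilde x$ only the common stabilizer contributes to the sum, so the $\rho_j^*$ agree at $x$. Their values span $\mathcal E_n$ at $\tilde x$. Since $\mathrm{ev}_0$ is a submersion on $V_n$, the space $K_{\tilde x}$ of $V_j$ surjects onto $TV_j/TV_n$. The tangent condition now gives (3).

*Step 2: the random sections can be forgotten.*

Fix such a flag. The tuples $(\rho_j)$ over $\Delta^b$ satisfying condition 2 at $x$ form a simplicial set as $b$ varies. Extend a monotone map $\lambda:[b]\to[1]$ to an affine function on $\Delta^b$. Send $(\rho_j)$ to the laws of
$$(1-\lambda)\nu_j+\lambda\nu_j^*,$$
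where $\nu_j$ and $\nu_j^*$ are independent with laws $\rho_j$ and $\rho_j^*$.

This preserves invariance and agreement. It preserves (3), because $\lambda$ and $1-\lambda$ never vanish together. So it is a simplicial homotopy from the identity to a constant map, and the simplicial set is contractible.

The stalk $\mathcal V_{\bullet,x}$ is the diagonal of a bisimplicial vector space, in which the length of the flag and $b$ vary independently. By the Eilenberg–Zilber theorem, forgetting the random sections is therefore a quasi-isomorphism from this stalk to the complex spanned by
$$[C_0,\dots,C_n;\eta].$$
Here the flag satisfies condition 1 at $x$, and $\eta$ is a germ at $x$ of a form on $C_0$.

*Step 3: the complex of flags is a cone.*

Fix a representative of $U_x$. For every model whose footprint contains $x$, fix a representative of $\theta_x$. Since embeddings of models commute with $\theta_x$, we can append $U_x$ to any flag. Put
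$$H[C_0,\dots,C_n;\eta]=(-1)^{n+1}[C_0,\dots,C_n,U_x;\eta],\qquad H(\eta_x)=[U_x;\eta_x].$$
Then $\delta H+H\delta=\mathrm{id}$ on the complex augmented by $\pi$. This proves exactness on stalks.

*Step 4: global sections.*

The compact space $X$ embeds in some $\mathbb R^N$: locally by invariant polynomials, and then globally by a partition of unity. So sheaf cohomology on $X$ vanishes above degree $N$.

Let $\mathcal Z_n\subset\mathcal V_n$ be the kernel sheaves of the augmented complex. The exact sequences $0\to\mathcal Z_{n+1}\to\mathcal V_{n+1}\to\mathcal Z_n\to0$ and softness give
$$H^1(X,\mathcal Z_n)\cong H^{N+1}(X,\mathcal Z_{n+N})=0.$$
Hence the sequence of global sections is exact.

Finally, filter $\mathfrak v(g)$ and $\mathfrak a(g)$ by $\deg\eta$. The filtration is finite, because there are finitely many trees and the models have bounded dimension. Both $d$ and $\partial$ raise it, and on the graded pieces $\pi$ is a quasi-isomorphism by what we have proved. ∎

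## 5. Integration

Let $[\sigma;\eta]\in\mathfrak v_n(T)$. Write $(V,\Gamma,\mathcal E,s)$ for $C_0$, and let $\rho_0$ have density $\omega$ on $W$. Represent $W$ on a neighbourhood of the zero set. Represent $\eta$ by an invariant form with compact support in that neighbourhood, meeting $s^{-1}(0)$ only over $O_\sigma$. Put
$$Z=\{(t,v,\nu)\in\Delta^n\times V\times W:\ s(v)=\nu(t,v)\}.$$

Consider the compact set $\Delta^n\times(\operatorname{supp}\eta\cap s^{-1}(0))\times\{0\}$. Near it, (3) and the implicit function theorem show that $Z$ is a manifold with corners and that $Z\to\Delta^n\times R_{c_0}$ is a submersion. The orientation line of the fibres of $\mathrm{ev}_0:Z\to R_{c_0}$ is the product of $\mathfrak o_{\mathrm{ev}_0}$ with the orientation lines of $\Delta^n$ and $W$.

View $\omega$ as a top-degree form with values in the orientation line of $W$. Let $\bar\omega$ be its pullback under
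$$(0,\infty)\times W\to W,\qquad(\varepsilon,\nu)\mapsto\nu/\varepsilon.$$
It is closed and has total degree zero. By compactness, for small $\varepsilon_0$ the support of $\bar\omega\wedge\eta$ on $(0,\varepsilon_0)\times Z$ lies in the region just described, and is proper over $(0,\varepsilon_0)$. Define
$$I[\sigma;\eta](h_1,\dots,h_k)=\frac1{|\Gamma|}\,(\mathrm{id}\times\mathrm{ev}_0)_*\Big([\Delta^n]\;\bar\omega\wedge\eta\wedge\mathrm{ev}_1^*h_1\wedge\dots\wedge\mathrm{ev}_k^*h_k\Big). \tag{4}$$

This is a smooth form on $(0,\varepsilon_0)\times R_{c_0}$, and it depends continuously on the $h_j$. If $\eta$ vanishes near $s^{-1}(0)$, then (4) vanishes for small $\varepsilon$. So its germ is independent of the representatives. Each element of $\mathfrak v(g)$ is a finite sum of generators, and we obtain a map $I:\mathfrak v\to\mathfrak g_\varepsilon$ of degree zero.

We may compute (4) using any linear parametrization of the law of the sections near $\operatorname{supp}\eta$. Indeed, suppose a linear surjection $W'\to W$ sends $\omega'$ to $\omega$. Then $Z'=Z\times_WW'$, and integration along the kernel sends $\bar\omega'$ to $\bar\omega$.

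**Lemma 3.** *The germ (4) is unchanged if $(C_0,\rho_0,\eta)$ is replaced by $(C_j,\rho_j,\phi_{0j}^*\eta)$.*

*Proof.* By a partition of unity, assume that $\eta$ is supported close to one orbit $\Gamma\tilde x$ with $x\in O_\sigma$. Both expressions are then $|\Gamma_x|^{-1}$ times an integral near $\tilde x$. By agreement, both random sections can be parametrized there by the same space $W$, whose elements take values in $\mathcal E_j$ along $V_j$.

Extend $\mathcal E_j$ locally to a subbundle of $\mathcal E_0$. The $\mathcal E_0/\mathcal E_j$-component of $s-\nu$ vanishes on $V_j$. By the tangent condition, its derivative normal to $V_j$ is invertible at $(\tilde x,\nu=0)$. By the implicit function theorem, near $\Delta^n\times\{\tilde x\}\times\{0\}$ it vanishes only on $V_j$.

Thus the two spaces $Z$ coincide there. So do their integrands, and so do their orientations, by the way orientation lines are identified under embeddings. ∎

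**Lemma 4.** *The map $I$ is a morphism of dg Lie algebras.*

*Proof.* Apply Stokes' formula to (4), using $d\bar\omega=0$. The derivatives of the output and of the inputs $h_j$ make up $DI$. The derivative of $\eta$ gives the term $d$.

The boundary of $Z$ along the fibres has two parts. The part over $\partial V$ gives the term $\partial$, by (S2). The part over $\partial\Delta^n$ gives the term $\delta$, where Lemma 3 is used for the zeroth face. Hence $DI=ID$.

Given two simplices, form their fibre product over $\Delta^n\times\Delta^{n'}$. Its zero set is $Z\times_{R}Z'$, and its density form is $\bar\omega\wedge\bar\omega'$. By Fubini's theorem, base change and the projection formula, its integral is $I[\sigma;\eta]\circ_iI[\sigma';\eta']$. The shuffles triangulate $\Delta^n\times\Delta^{n'}$, so the same integral is $I([\sigma;\eta]\circ_i[\sigma';\eta'])$.

It remains to check the degree restriction in energy zero. There $W=0$ and $Z=\Delta^n\times V$. The integrand is pulled back from $V$, so (4) vanishes for $n>0$. For $n=0$ it is the ordinary integral against $\pi[\sigma;\eta]$, which has operator degree at least one. ∎

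This proves Theorem C.

## 6. Proof of Theorems A and B

### Choices

A *choice* consists of atlases, MC elements $\xi\in\mathfrak v$ and $m\in\mathfrak g$ with $\pi\xi=a$, and an isomorphism $u:m\to I(\xi)$ in $\operatorname{Del}(\mathfrak g_\varepsilon)$. Its *output* is $m$.

Apply Lemma 1 to the outer arrows of (1), and recall that $\mathfrak a^0=0$. It follows that choices exist.

For two choices with the same atlases, there is a unique isomorphism $\kappa:\xi\to\xi'$ in $\operatorname{Del}(\mathfrak v)$. There is then a unique isomorphism $m\to m'$ in $\operatorname{Del}(\mathfrak g)$ whose image is $u'^{-1}I(\kappa)u$. We call it *canonical*. By uniqueness, a composite of canonical isomorphisms is canonical.

Each of the following operations gives a map of diagrams (1) that preserves $a$:

- enlarging the atlases, or adding labels with empty spaces;
- truncating to a set of labels closed under taking factors;
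- restricting a parametrized system and its atlases to a face of $P$;
- pulling back a system and its atlases to a constant family.

These operations therefore preserve choices and canonical isomorphisms. In particular, choices with different atlases can be compared inside their union.

### Proof of Theorem A

Put $d=d_0+m$. It has degree one and square zero. It is periodic because labels are periodicity orbits. Every element of $\mathfrak g$ converges on $CF$ and raises the filtration by $e_0$.

The gauge action is conjugation. So if $e^x$ represents the canonical isomorphism, then $\psi=e^x$ satisfies $d'\psi=\psi d$, and $\psi-\mathrm{id}\in\mathfrak g^0$. Any other representative is $\psi e^{[d,z]}$ with $z\in\mathfrak g^{-1}$, and
$$\psi e^{[d,z]}-\psi=d'H+Hd,\qquad H=\psi z\sum_{j\ge1}\frac{[d,z]^{j-1}}{j!}\in\mathfrak g^{-1}.$$
Multiplying forms by signs that depend on their degree and colour converts $d_0$ to the convention of [FOOO]. ∎

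### Proof of Theorem B for full and partial systems

**Part 1.** Gauge transformations have positive energy, so $m$ and $I(\xi)$ agree in energy zero. By the last paragraph of the proof of Lemma 4, $m_{k,0}$ is given by integration over $L\times D^{k-2}$. This is the signed wedge product for $k=2$, and zero for $k>2$. Multiplying $p$-forms by a sign of the form $\pm(\pm1)^p(-1)^{p(p-1)/2}$ gives the conventions of [FOOO].

The structure is gapped because its labels lie in a discrete monoid. If $e^x$ represents the canonical isomorphism $m\to m'$, then $e^{tx}\cdot m\in\mathfrak g_{[0,1]}$ is a gapped pseudo-isotopy from $m$ to $m'$.

**Homotopy classes.** An element $x\in\mathfrak g^0$ defines a coderivation of the completed bar coalgebra. Its exponential is a gapped A∞-isomorphism from $m$ to $e^x\cdot m$.

Two representatives $u$ and $ue^{D_mz}$ of one morphism in $\operatorname{Del}(\mathfrak g)$ are the endpoints of $ue^{D_m(tz)}\in\exp\mathfrak g^0_{[0,1]}$. The latter is an A∞-map into the constant family on $\Omega([0,1]\times L)$, that is, a homotopy. So each morphism in $\operatorname{Del}(\mathfrak g)$ determines a homotopy class of A∞-isomorphisms.

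**Transport.** Take a system parametrized by a cube $P$. Make a choice for it, with output $M\in\mathfrak g_P$. Make arbitrary choices at the vertices $p$ of $P$, with outputs $m^p$.

By Lemma 1 there is an isomorphism $U$ from a constant MC element to $M$. Define the *transport*
$$\tau_{qp}:\ m^p\xrightarrow{\ \rm can\ }M|_p\xrightarrow{\ U|_q\,U|_p^{-1}\ }M|_q\xrightarrow{\ \rm can\ }m^q.$$
Again by Lemma 1, two possible $U$ differ by a constant isomorphism. So $\tau_{qp}$ does not depend on $U$. Since canonical isomorphisms restrict to canonical isomorphisms, it does not depend on the choice over $P$ either. Three properties follow:

- $\tau_{rq}\tau_{qp}=\tau_{rp}$;
- $\tau_{qp}$ can be computed on any face containing $p$ and $q$;
- for a constant family, $\tau_{qp}$ is the canonical isomorphism.

**Part 2.** Let $P=[0,1]$, and represent the canonical isomorphisms $M|_j\to m^j$ by $e^{x_j}$. Then
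$$e^{(1-t)x_0+tx_1}\cdot M$$
is a pseudo-isotopy whose endpoints are exactly $m^0$ and $m^1$. Its induced equivalence is restriction to $1$ composed with a homotopy inverse of restriction to $0$. By the definition of transport, this has the homotopy class of $\tau_{10}$.

**Part 3.** A pseudo-isotopy of pseudo-isotopies is a system over a square, constant on two opposite sides. By the three properties above, transport along the other two sides agrees.

### Proof of Theorem B for inductive systems

Here the input is itself a sequence of partial systems. Uniform Gromov compactness provides a common set of labels. Let $\mathfrak g_i$ be the truncation of $\mathfrak g$ at the $i$-th energy level, so that $\mathfrak g=\varprojlim\mathfrak g_i$.

**Lemma 5.**

(i) *Suppose we are given MC elements $m_i\in\mathfrak g_i$ and isomorphisms $\tau_i:m_i\to m_{i+1}|_i$. Then there are an MC element $m\in\mathfrak g$ and isomorphisms $m|_i\to m_i$ compatible with the $\tau_i$.*

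(ii) *Every compatible family of isomorphisms $m|_i\to m'|_i$ comes from a unique isomorphism $m\to m'$.*

*Proof.* (i) Successively replace $m_{i+1}$ by its transform under a lift of $\tau_i^{-1}$, adjusting $\tau_{i+1}$ accordingly. The $m_i$ become strictly compatible.

(ii) The truncation of a representative at level $i+1$ differs from the chosen representative at level $i$ by some $e^{D_mz}$. Lift $z$ and correct the former. This gives compatible representatives, and hence existence.

For uniqueness, let $x\in\mathfrak g^0$ be $D_m$-exact in every $\mathfrak g_i$. Its primitives in $\mathfrak g_i$, modulo exact elements, form an affine space over $H^{-1}(\mathfrak g_i,D_m)$. This space is finite-dimensional: there are finitely many labels, and Hodge theory gives a continuous homotopy equivalence $\Omega(L)\simeq H^*(L)$.

A tower of nonempty finite-dimensional affine spaces has a nonempty limit, because its images stabilize. Lifting the exact discrepancies gives compatible primitives. So $x$ is exact in $\mathfrak g$. ∎

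An inductive system gives outputs $m_i$ and, by transport, isomorphisms $\tau_i$. Lemma 5 yields $m$, unique up to a unique compatible isomorphism. As before, an isomorphism gives a pseudo-isotopy. This proves part 1.

A pseudo-isotopy of inductive systems gives a transport at each level. Its squares $[0,1]\times[i,i+1]$ show that these transports are compatible. Lemma 5(ii) gives an isomorphism of the limits, which proves part 2.

A pseudo-isotopy of pseudo-isotopies shows that two such isomorphisms agree at every level. They are equal by the uniqueness in Lemma 5(ii), which proves part 3. ∎

## 7. Normalization and morphisms

**Proposition 6.** *Suppose that each chart $U_x$ of each $X_g$ carries a random section $\rho_x$ over $\Delta^0$ that is regular at $x$. Suppose that $\rho_x$ agrees with $\rho_y$ for $y$ near $x$, and that on each face it agrees with the product of the random sections of the factors. Then $\xi$ can be chosen so that*
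$$I(\xi)_g=\sum_j I[U_{x_j},\rho_{x_j};\eta_j]$$
*for every finite decomposition $a_g=\sum_j\eta_j$ in which $\eta_j$ is a form on $U_{x_j}$ supported sufficiently close to $x_j$.*

The right side is the usual partition-of-unity integral for the CF-perturbation $s-\varepsilon\nu$, with $\varepsilon$ regarded as a parameter.

In particular, suppose that all moduli spaces are cut out transversally and that $\mathrm{ev}_0$ is submersive on them. We may then take $\rho_x=0$. Now $I(\xi)$ is independent of $\varepsilon$, so the output can be taken to be the ordinary pull-push operators.

*Proof.* Let $\mathfrak v'\subset\mathfrak v$ be spanned by those $[\sigma;\eta]$ whose random sections are independent of $t\in\Delta^n$ and agree with $\rho_x$, via $\theta_x$, at every $x\in\operatorname{supp}\eta$. This is a dg Lie subalgebra. Lemma 2 holds for it: omit Steps 1 and 2, and append $(U_x,\rho_x)$ in Step 3. So we may choose $\xi\in\mathfrak v'$.

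On $\mathfrak v'$, each $Z$ is a product with $\Delta^n$, and the integrand is pulled back from the other factor. So $I$ vanishes for $n>0$. Being a chain map, it also vanishes on the image of $\delta$. By Lemma 2 it factors through $\pi$, which proves the formula. ∎

Morphisms of linear systems need no separate construction.

**Corollary 7** ([FOOO, Theorem 16.31(1)]). *A morphism of linear K-systems with energy loss $c$ induces a cochain map that lowers the filtration by at most $c$. It is well defined up to homotopy.*

*Proof.* Lower the Maslov indices of the source system by $1$ and its energies by $c+1$. The axioms of a morphism then say that the two systems, together with the interpolation spaces, form a single linear K-system.

Its differential is triangular. By compatibility with truncation, the diagonal blocks are Floer differentials of the shifted source and of the target. So the complex is the cone of a cochain map. The labels of this map have original energy at least $-c$.

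The canonical isomorphism between two choices is also triangular, with canonical isomorphisms on the diagonal. Its off-diagonal entry is the required homotopy. ∎
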